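\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[The fundamental gap with single-well potentials]{The sharp lower bound
on the fundamental spectral gap with single-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short determination of the single-well potentials that minimize the
gap $\Gamma$ between the first two eigenvalues of a Sturm-Liouville operator
on $[0,\pi]$. For $-u''+Vu$ with Dirichlet conditions, a theorem of El Allali
and Harrell states that the infimum of $\Gamma$ is $2.04575\dots$. An explicit
step potential shows that this value is incorrect. We prove that the sharp
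bound is $\Gamma>2$. Two auxiliary inequalities in their theorem must be
reversed, and we prove all of its other assertions. The argument rests on one
comparison of level sets and on the Riccati equation for the cotangent.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Sturm-Liouville operator
\[
H(p,V)u:=-(pu')'+Vu,\qquad 0<x<\pi,
\]
where $p$ is $C^1$, bounded, and bounded below by a positive constant. The
potential is the sum of a fixed real background $V_0\in L^1_{\rm loc}(0,\pi)$
and a part that we vary. Separated self-adjoint boundary conditions are fixed
throughout (none is needed at a limit-point end), and $H(p,V_0)$ is assumed to
be bounded below with purely discrete spectrum. By the \emph{classical case}
we mean $p=1$, $V_0=0$, and Dirichlet conditions. We write
$\lambda_1<\lambda_2<\cdots$ for the eigenvalues and
\[
\Gamma:=\lambda_2-\lambda_1
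\]
for the \emph{fundamental gap}. A \emph{single-well} potential is one that is
nonincreasing to the left of some \emph{transition point} and nondecreasing to
the right of it.

In the classical case, Ashbaugh and Benguria \cite{AsBe} proved that
$\Gamma\ge3$ for symmetric single wells. Lavine \cite{Lav} obtained the same
bound for convex potentials, and Horv\'ath \cite{Hor} for single wells with
transition point $\pi/2$. See \cite{AsKi} for Robin conditions. El Allali and
Harrell \cite[Theorem 3.1]{ElHa} left the transition point free. They found
that the minimizers with values in $[0,M]$ are step functions, and stated that
in the classical case the minimal gap decreases, as $M\to\infty$, to
$(\theta/\pi)^2=2.04575\dots$, where $\theta$ is the least positive root of
$\tan\theta=\theta$. This constant is quoted in \cite{AsKi,AhElHa}, and we know
of no earlier correction.

That theorem cannot be proved as stated, because of the following example. Let
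$0<a<\pi/2$, $b=\pi-a$, and
\[
V=M\chi_{(a,\pi)},\qquad
M=\Big(\frac{\pi}{2a}\Big)^2-\Big(\frac{\pi}{2b}\Big)^2 .
\]
For $k=1,3$, let $\phi_k$ equal $\sin\frac{\pi x}{2a}$ on $[0,a]$ and
$\cos\frac{k\pi(x-a)}{2b}$ on $[a,\pi]$. Then $\phi_1$ is a positive Dirichlet
eigenfunction, so $\lambda_1=(\pi/2a)^2=M+(\pi/2b)^2$. For $\phi$ in the span
of $\phi_1$ and $\phi_3$,
\[
\int_0^a\phi'^2=\lambda_1\int_0^a\phi^2,\qquad
\int_a^\pi(\phi'^2+M\phi^2)\le
\Big(\lambda_1+\frac{2\pi^2}{b^2}\Big)\int_a^\pi\phi^2 .
\]
The min-max principle gives $\Gamma\le2\pi^2/b^2$. For $a=\pi/100$ this reads
\[
\Gamma\le\frac{20000}{9801}<2.041 .
\]
The narrow well turns the Dirichlet condition at $0$ into a Neumann condition,
and the Neumann-Dirichlet gap is $\frac94-\frac14=2$. This effect of a narrow
well is known; see \v{S}eba \cite{Seba} and also \cite{Tum}.

Theorem \ref{main} below is the corrected statement, with sharp constant $2$.
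As in \cite{AsHaSv,Lav,Hor,ElHa}, we take a minimizer and apply first-order
perturbation theory. The simplification is in what follows. One comparison of
level sets replaces the several perturbations used in \cite{ElHa}, and it also
handles unbounded potentials. At the jump of a minimizer the two normalized
eigenfunctions have equal squares. We use this exact equation for every $M$,
in place of the asymptotic expansions, limiting minimization problem, and
machine calculations of \cite{ElHa}. It also yields the uniqueness of the
jump, which is asserted there without proof.

\section{Classes of potentials}

\begin{defi}
For $0<M\le\infty$ and $\tau\in[0,\pi]$, let $\mathcal S_M^\tau$ be the convex
set of real functions on $(0,\pi)$ with $0\le V\le M$ that are nonincreasing
on $(0,\tau)$ and nondecreasing on $(\tau,\pi)$. Put
$\mathcal S_M:=\bigcup_\tau\mathcal S_M^\tau$. Functions that agree a.e.\ are
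not distinguished.
\end{defi}

Since $\Gamma$ ignores additive constants, the normalization $V\ge0$ is
harmless. Let $u_k$ be the $k$th normalized eigenfunction, taken positive near
$0$. We use two standard facts.

\begin{enumerate}
\item[(A)] The eigenvalues are simple, $u_k$ has exactly $k-1$ zeros in
$(0,\pi)$, and $p(u_1'u_2-u_1u_2')$ tends to $0$ at both ends
\cite[\S14]{Wei}, \cite[\S9.2]{Tes}.
\item[(B)] If $\kappa Q$ is added to the potential, with $Q$ real and bounded,
then $\lambda_k$ is differentiable in $\kappa$ and
$d\lambda_k/d\kappa=\int_0^\pi Qu_k^2$ (the Feynman-Hellmann formula)
\cite[Ch.~VII]{Kato}.
\end{enumerate}

\begin{prop}\label{exist}
Let $M<\infty$. On $\mathcal S_M$, each $\lambda_k(V_0+V)$ is continuous under
a.e.\ convergence of $V$, and $\Gamma(V_0+V)$ attains its minimum
$\Gamma_\star(M)$.
\end{prop}

\begin{proof}
If $V_n\to V$ a.e., multiplication by $V_n-V$ tends strongly to $0$. The
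resolvent $R$ of $H(p,V_0+V)$ is compact, so $\|(V_n-V)R\|\to0$. Hence the
resolvents converge in norm, and the eigenvalues converge.

Take a minimizing sequence $V_n\in\mathcal S_M^{\tau_n}$ with $\tau_n\to\tau$.
The functions $V_n\chi_{(0,\tau_n)}$ and $V_n\chi_{(\tau_n,\pi)}$ are monotone
and uniformly bounded. By Helly's selection theorem a subsequence of $V_n$
converges a.e., and the limit lies in $\mathcal S_M^\tau$.
\end{proof}

\section{Characterization of minimizers}

\subsection{The class of bounded single-well potentials}

For $0<a<\pi$ and $b:=\pi-a$, define
\[
f(z):=-\sqrt z\cot\sqrt z,\qquad
F(a,\lambda):=\frac{f(a^2\lambda)}{a}+\frac{f\big(b^2(\lambda-M)\big)}{b}.
\]
The function $f$ is meromorphic in $z$, and real for real $z$. With the
abbreviations
\[
\mu_j:=\lambda_j-M,\qquad z_j:=a^2\lambda_j,\qquad w_j:=b^2\mu_j,
\]
consider the following system for $(a,\lambda_1,\lambda_2)$:
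\begin{equation}\label{sys}
\begin{gathered}
F(a,\lambda_1)=F(a,\lambda_2)=0,\qquad
F_\lambda(a,\lambda_1)=F_\lambda(a,\lambda_2),\\
0<z_1<z_2<\pi^2,\qquad w_1<\pi^2<w_2<4\pi^2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $0<M<\infty$. Every minimizer of $\Gamma(V_0+V)$ over $V\in\mathcal S_M$
equals $M\chi_{(a,\pi)}$ or $M\chi_{(0,a)}$ for some $a\in(0,\pi)$, and
$\Gamma_\star(M)$ is strictly decreasing in $M$. In the classical case the
following hold.
\begin{enumerate}
\item The system \eqref{sys} has exactly one solution
$(a,\lambda_1,\lambda_2)$, and $a<\pi/2$. The minimizers are
$M\chi_{(a,\pi)}$ and its mirror image, and $\lambda_1,\lambda_2$ are their
first two eigenvalues.
\item $M<\lambda_1<M+1<\lambda_2<M+4$.
\item $\dfrac{\pi}{2\sqrt{M+4}}<a<\dfrac{\pi}{2\sqrt M}$.
\item $\lim_{M\to\infty}\Gamma_\star(M)=2$, and $\Gamma(V)>2$ for every
$V\in\mathcal S_\infty$.
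\end{enumerate}
\end{theorem}

\begin{rems}
1. The items are numbered as in \cite[Theorem 3.1]{ElHa}, where $a$ is called
$x_-(M)$. Three assertions made there are false: the value of the limit, the
inequality $\lambda_1<M$ for large $M$, and the inequality
$a\ge\pi/(2\sqrt M)$ for $M>7/2$. All the others, including $\lambda_1>M-2$
and $a\le\pi/\sqrt{M-2}$, are contained in Theorem \ref{main}.

2. The three errors have one source. In \cite{ElHa} one writes
$a\approx\pi/(2\sqrt M)+y_1/M$. The range $y_1<1/\pi$ is discarded because a
term in the rescaled eigenvalue equation is taken to be small. That term
contains a tangent evaluated near its pole, and it is not small. The number
$(\theta/\pi)^2$ is the limiting gap at $y_1=1/\pi$, whereas by (3) the
minimizers approach $y_1=0$.
\end{rems}

We prepare the proof with two lemmas, valid for any $p$ and $V_0$. Put
\[
g:=u_2^2-u_1^2,\qquad G(x):=\int_0^xg,\qquad\text{so that } G(0)=G(\pi)=0 .
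\]
The first lemma and its proof come from Ashbaugh and Benguria \cite{AsBe}.

\begin{lemma}\label{sign}
There are $0\le x_-<x_+\le\pi$, with $(x_-,x_+)\ne(0,\pi)$, such that $g<0$ on
$(x_-,x_+)$ and $g>0$ on $(0,x_-)\cup(x_+,\pi)$. If $x_->0$, then
$u_2(x_-)=u_1(x_-)$.
\end{lemma}

\begin{proof}
The Wronskian $W=p(u_1'u_2-u_1u_2')$ satisfies $W'=\Gamma u_1u_2$. By (A) it
starts at $0$, increases up to the zero of $u_2$, and then decreases to $0$.
Thus $W>0$ and $(u_2/u_1)'=-W/(pu_1^2)<0$. Let $(x_-,x_+)$ be the interval on
which $|u_2/u_1|<1$. It is not all of $(0,\pi)$, since $\int_0^\pi g=0$.
\end{proof}

So $G$ rises, falls, and rises again, with the first or the last stage
possibly absent. In particular, for some $c\in[0,\pi]$,
\begin{equation}\label{shape}
G>0\ \text{ on }(0,c),\qquad G<0\ \text{ on }(c,\pi).
\end{equation}

For $V\in\mathcal S_M^\tau$ and $0<t<M$, the set $\{V\le t\}$ agrees a.e.\
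with an interval $[l_t,r_t]$, where $l_t\le\tau\le r_t$. For finite $M$ we
have the layer-cake representation (cf.\ \cite[\S1.13]{LiLo})
\begin{equation}\label{cake}
V=M-\int_0^M\chi_{[l_t,r_t]}\,dt\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{levels}
Suppose that $M<\infty$ and $V$ minimizes $\Gamma(V_0+\cdot\,)$ over
$\mathcal S_M^\tau$. Then, for a.e.\ $t\in(0,M)$, the point $l_t$ minimizes $G$
on $[0,\tau]$ and the point $r_t$ maximizes $G$ on $[\tau,\pi]$.
\end{lemma}

\begin{proof}
Choose such a minimum point $l$ and such a maximum point $r$, and put
$P=M-M\chi_{[l,r]}\in\mathcal S_M^\tau$. By (B), applied along the segment
from $V$ to $P$, and by \eqref{cake},
\[
0\le\int_0^\pi(P-V)g
=\int_0^M\Big(\big[G(r_t)-G(r)\big]+\big[G(l)-G(l_t)\big]\Big)\,dt .
\]
Both brackets are nonpositive, so both vanish for a.e.\ $t$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}

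\smallskip
\noindent\emph{Step 1: minimizers are step functions.}
Let $V\in\mathcal S_M^\tau$ minimize the gap over $\mathcal S_M$. We claim
that $V$ is monotone. This is clear if $\tau=0$ or $\tau=\pi$. Otherwise we
combine Lemma \ref{levels} with \eqref{shape} and \eqref{cake}. If $\tau<c$,
then $l_t=0$ for a.e.\ $t$, so $V=0$ on $(0,\tau)$. If $\tau>c$, then likewise
$V=0$ on $(\tau,\pi)$. If $\tau=c$, then $l_t\in\{0,\tau\}$ and
$r_t\in\{\tau,\pi\}$, so $V$ is constant on each side of $\tau$. The claim
follows in each case.

Reflecting the whole problem if necessary, we may assume that $V$ is
nondecreasing, and that $x_->0$ in case $V$ is constant. Apply Lemma
\ref{levels} again, now with $\tau=0$. If $x_-$ were $0$, then $G<0$ on
$(0,\pi)$, so $r_t\in\{0,\pi\}$ and $V$ would be constant, contrary to our
choice. Hence $x_->0$, and $x_-$ is the only maximum point of $G$. Therefore
$r_t=x_-$ for a.e.\ $t$, and
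\begin{equation}\label{step}
V=M\chi_{(a,\pi)},\qquad u_1(a)=u_2(a),\qquad\text{where }a=x_-\in(0,\pi).
\end{equation}
If $M'>M$, this $V$ belongs to $\mathcal S_{M'}$ but has the wrong height to
be a minimizer there. Thus $\Gamma_\star(M')<\Gamma_\star(M)$.

\smallskip
\noindent\emph{Step 2: the system \eqref{sys}.}
From now on we are in the classical case. Call $a\in(0,\pi)$ \emph{balanced}
if the eigenfunctions for $M\chi_{(a,\pi)}$ satisfy $u_1(a)=u_2(a)$. By
\eqref{step} a balanced point exists.

An eigenfunction $u$ for $M\chi_{(a,\pi)}$ is a multiple of
$\sin(\sqrt\lambda\,x)$ on $[0,a]$, and of
$\sin(\sqrt\mu\,(\pi-x))/\sqrt\mu$ on $[a,\pi]$, where $\mu=\lambda-M$. If
$u(a)\ne0$, direct calculation gives
\begin{gather*}
\frac{u'(a)}{u(a)}=-\frac{f(a^2\lambda)}a=\frac{f(b^2\mu)}b,\\
\int_0^au^2=u(a)^2\,af'(a^2\lambda),\qquad
\int_a^\pi u^2=u(a)^2\,bf'(b^2\mu).
\end{gather*}
So the matching condition is $F(a,\lambda)=0$, and for normalized $u$ we have
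$u(a)^{-2}=F_\lambda(a,\lambda)$. Given the matching conditions, the
inequalities in \eqref{sys} say that the first eigenfunction has no interior
zero and that the second has exactly one, lying in $(a,\pi)$. By (A), then,
$(a,\lambda_1,\lambda_2)$ solves \eqref{sys} if and only if $a$ is balanced
and $\lambda_1,\lambda_2$ are the first two eigenvalues for $M\chi_{(a,\pi)}$.

Everything we need about $f$ comes from its partial fractions and its Riccati
equation:
\begin{gather}
f(z)=-1+\sum_{n\ge1}\frac{2z}{n^2\pi^2-z}
=-1+\frac z3+\frac{z^2}{45}+\cdots,\label{pf}\\
2zf'=z+f+f^2.\label{ric}
\end{gather}
By \eqref{pf}, $f$ increases strictly between its poles, and all its
derivatives are positive on $(-\infty,\pi^2)$. Its first two zeros are
$\pi^2/4$ and $9\pi^2/4$.

\smallskip
\noindent\emph{Step 3: items (2) and (3).}
Let $a$ be any balanced point. For $j=1,2$ put
\[
h_j:=-\frac{f(z_j)}a=\frac{f(w_j)}b,\qquad N:=af'(z_j)+bf'(w_j).
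\]
By \eqref{sys}, $N$ does not depend on $j$, and $h_2<h_1$. From
$a^2\lambda_2<\pi^2<b^2\mu_2$ we get $a<b$ and $\mu_2>1$. Raising the
potential to the constant $M$ raises each eigenvalue strictly, by (B), so
$\mu_1<1$ and $\mu_2<4$.

Since $f'(z_1)<f'(z_2)$, the two expressions for $N$ together with
\eqref{ric} give
\[
f'(w_1)>f'(w_2)\ge\frac12-\frac1{8w_2}>\frac13=f'(0).
\]
Hence $w_1>0$, that is, $\mu_1>0$. This proves (2).

Next, \eqref{ric} turns the definition of $N$ into
\[
2N=\pi+\Big(\frac a{\lambda_j}+\frac b{\mu_j}\Big)h_j^2
+\frac{M}{\lambda_j\mu_j}\,h_j .
\]
If $h_2\ge0$, the right side would be strictly larger for $j=1$ than for
$j=2$. So $h_2<0$, which means
\begin{equation}\label{quarter}
z_2>\frac{\pi^2}4,\qquad w_2<\frac{9\pi^2}4 .
\end{equation}
As $z_2<a^2(M+4)$, the lower bound in (3) follows.

Suppose that the upper bound fails, so that $\pi^2/4\le a^2M<\pi^2$. Then
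\[
q(\mu):=\frac{f\big(a^2(M+\mu)\big)}a=\sum_{n\ge0}c_n\mu^n
\qquad(0\le\mu\le\mu_2)
\]
has nonnegative coefficients, and $q(\mu_j)=-h_j>0$. Applying \eqref{ric} to
$f'(w_j)$ alone gives
\[
2N-b=2q'(\mu_j)-\sigma_j\frac{q(\mu_j)}{\mu_j},\qquad
\sigma_j:=1+f(w_j)=1+bh_j .
\]
Here $\sigma_2<\sigma_1<1$, and $\sigma_1>0$ because $w_1>0$. Thus every term
of
\[
\Psi(\mu):=2q'(\mu)-\sigma_1\frac{q(\mu)}\mu
=\sum_{n\ge0}(2n-\sigma_1)c_n\mu^{n-1}
\]
is nondecreasing for $\mu>0$. We reach the contradiction
\[
2N-b=\Psi(\mu_1)\le\Psi(\mu_2)<2N-b,
\]
and (3) is proved.

\smallskip
\noindent\emph{Step 4: the limit.}
Let $M\to\infty$, with $a$ as in \eqref{step}. By (2) and (3), $a\to0$ and
$|z_j-\pi^2/4|<4a^2$. Since $f(\pi^2/4)=0$,
\[
f(w_j)=-\frac ba\,f(z_j)=O(a)\longrightarrow0 .
\]
The ranges of $w_1$ and $w_2$ in \eqref{sys} then force $w_1\to\pi^2/4$ and
$w_2\to9\pi^2/4$. Therefore
\[
\Gamma_\star(M)=\frac{w_2-w_1}{b^2}\longrightarrow2 .
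\]
As $\Gamma_\star$ is strictly decreasing, $\Gamma(V)>2$ for every bounded
single-well $V$. Unbounded potentials are treated in \S\ref{unb}.

\smallskip
\noindent\emph{Step 5: uniqueness.}
This step is needed only for item (1). Let $d(a):=u_1(a)-u_2(a)$, with the
eigenfunctions taken for $M\chi_{(a,\pi)}$. By Proposition \ref{exist} and the
formulas of Step 2, $d$ is continuous on $(0,\pi)$. We show that it passes
from negative to positive values at each of its zeros. It then has only one
zero.

Write $A$ and $B$ for the two terms of $F$. By \eqref{ric},
$A_a=\lambda+A^2$ and $B_a=-(\lambda-M)-B^2$, so
\[
F_a=M+(A-B)F .
\]
At a balanced point and for $\lambda=\lambda_j$, this gives $F_a=M$ and
$F_{a\lambda}=-2h_jN$, while $F_\lambda=N>0$. By the implicit function
theorem, $d\lambda_j/da=-M/N$. Thus
$N_j(a):=u_j(a)^{-2}=F_\lambda(a,\lambda_j(a))$ satisfies
\[
N\frac{dN_j}{da}=-2h_jN^2-M\big(a^3f''(z_j)+b^3f''(w_j)\big).
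\]
Subtracting,
\begin{equation}\label{cross}
\begin{split}
N\frac{d(N_2-N_1)}{da}
={}&\frac1a\int_{z_1}^{z_2}\big(2N^2f'-Ma^4f'''\big)\,dz\\
&+Mb^3\big(f''(w_1)-f''(w_2)\big).
\end{split}
\end{equation}

We check that both terms on the right are positive. By \eqref{pf},
$f'=\sum T_n$ with $T_n=2n^2\pi^2/(n^2\pi^2-z)^2$, and
$T_n''=3T_n^2/(n^2\pi^2)$. Hence
\[
0<f'''\le\frac3{\pi^2}f'^{\,2}
\]
away from the poles. By \eqref{ric} and its derivative, $f'=\frac12$ and
$f''=\frac1{4z}$ at every zero $z$ of $f$. In particular $f'(z_2)>\frac12$, by
\eqref{quarter}. On $[z_1,z_2]$ we therefore have
\[
2N^2>2a^2f'(z_2)^2>a^2f',
\]
whereas (3) gives $Ma^4f'''<\frac34a^2f'^{\,2}$. So the integrand in
\eqref{cross} is positive. Also $f''$ increases between poles, $w_1>0$, and
$w_2<9\pi^2/4$, whence
\[
f''(w_1)>f''(0)=\frac2{45}>\frac1{9\pi^2}
=f''\Big(\frac{9\pi^2}4\Big)>f''(w_2).
\]
Thus \eqref{cross} is positive. Near a balanced point $d$ has the sign of
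$N_2-N_1$, so it crosses zero upward, as claimed. Together with \eqref{step}
and Step 2, this proves (1).

\subsection{The class of unbounded single-well potentials}\label{unb}

It remains to prove that $\Gamma(V)>2$ when $V\in\mathcal S_\infty^\tau$ may
diverge at an end point. The Dirichlet operator is then the one associated
with the form $\int(u'^2+Vu^2)$, on the functions in $H_0^1(0,\pi)$ for which
it is finite.

Let $V_n:=\min(V,n)$. By the min-max principle, $\lambda_k(V_n)$ increases to
a limit $\Lambda_k\le\lambda_k(V)$. The first $k$ eigenfunctions for $V_n$ are
bounded in $H_0^1$, so along a subsequence they converge weakly in $H_0^1$ and
uniformly to $k$ orthonormal functions. By weak lower semicontinuity and
Fatou's lemma, the Rayleigh quotient for $V$ is at most $\Lambda_k$ on their
span. Hence $\Lambda_k=\lambda_k(V)$, and Step 4 gives $\Gamma(V)\ge2$ on all
of $\mathcal S_\infty$.

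Suppose that $\Gamma(V)=2$. Then for every $n$, the function $V_n$ minimizes
the gap over $\mathcal S_n^\tau$ with the background $V_0=V-V_n$. The function
$G$ is the same for all $n$. By Lemmas \ref{sign} and \ref{levels}, for
a.e.\ $t>0$ the points $l_t$ and $r_t$ lie in the finite set
$\{0,x_-,\tau,x_+,\pi\}$. But $l_t\to0$ and $r_t\to\pi$ as $t\to\infty$, so
$[l_t,r_t]=[0,\pi]$ for some $t$. Thus $V$ is bounded, which contradicts
Step 4. The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{00}

\bibitem{AhElHa}
M. Ahrami, Z. El Allali, and E.~M. Harrell II,
\emph{On the fundamental eigenvalue gap of Sturm-Liouville operators},
arXiv:2407.02459.

\bibitem{AsBe}
M.~S. Ashbaugh and R. Benguria,
\emph{Optimal lower bound for the gap between the first two eigenvalues of
one-dimensional Schr\"odinger operators with symmetric single-well potentials},
Proc. Amer. Math. Soc. 105 (1989), 419--424.

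\bibitem{AsHaSv}
M.~S. Ashbaugh, E.~M. Harrell II, and R. Svirsky,
\emph{On minimal and maximal eigenvalue gaps and their causes},
Pacific J. Math. 147 (1991), 1--24.

\bibitem{AsKi}
M.~S. Ashbaugh and D. Kielty,
\emph{Spectral gaps of 1-D Robin Schr\"odinger operators with single-well
potentials}, arXiv:2006.00308.

\bibitem{ElHa}
Z. El Allali and E.~M. Harrell II,
\emph{Optimal bounds on the fundamental spectral gap with single-well
potentials}, Proc. Amer. Math. Soc. 150 (2022); arXiv:1807.08328.
Our comments refer to the arXiv version dated July 21, 2018.

\bibitem{Hor}
M. Horv\'ath,
\emph{On the first two eigenvalues of Sturm-Liouville operators},
Proc. Amer. Math. Soc. 131 (2003), 1215--1224.

\bibitem{Kato}
T. Kato, \emph{Perturbation Theory for Linear Operators},
Springer, 1980.

\bibitem{Lav}
R. Lavine,
\emph{The eigenvalue gap for one-dimensional convex potentials},
Proc. Amer. Math. Soc. 121 (1994), 815--821.

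\bibitem{LiLo}
E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed.,
Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{Seba}
P. \v{S}eba, \emph{Schr\"odinger particle on a half line},
Lett. Math. Phys. 10 (1985), 21--27.

\bibitem{Tes}
G. Teschl, \emph{Mathematical Methods in Quantum Mechanics},
Graduate Studies in Mathematics 99, Amer. Math. Soc., 2009.

\bibitem{Tum}
R. Tumulka,
\emph{Physical meaning of Neumann and Robin boundary conditions for the
Schr\"odinger equation}, arXiv:2309.15835.

\bibitem{Wei}
J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators},
Lecture Notes in Mathematics 1258, Springer, 1987.

\end{thebibliography}
\end{document}
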